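\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\hh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\kb}{{\bar k}}
\newcommand{\Kb}{{\bar K}}
\newcommand{\Lb}{{\bar L}}
\newcommand{\sep}{{\mathrm{sep}}}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfn}{\mathbf n}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{theorem}{Theorem}[section]
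\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A uniform Sato-Tate law for Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Sato-Tate law of a Drinfeld module $\phi$ over a field $L$ is given by the image of a representation $\rho_\infty$ of the Weil group in a division algebra. For generic characteristic and finitely generated $L$, Zywina proved that this image is as large as the endomorphisms allow, up to finite index. We bound the index independently of $\phi$. For a given coefficient ring and rank, it is at most a fixed polynomial in the degree of $L$. It is also bounded in terms of the gonality of $L$, however the coefficient ring is embedded in $L$. There is no hypothesis on the height, reduction or endomorphisms of $\phi$.
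\end{abstract}
\maketitle

\section{Introduction}

\subsection{Notation}
Let $F$ be a global function field of characteristic $p$ with constant field $k=\FF_q$. Choose a place $\infty$, and write $A$ for the ring of elements of $F$ with no other pole. The completion $F_\infty$ has valuation ring $\OO$, uniformizer $\pi$ and residue field $\FF_\infty$. For a central division algebra $D$ over $F_\infty$, we write $\OO_D$ for the valuation ring, $\det$ and $\tr$ for the reduced norm and trace, and
\[
D^1_m=\{\gamma\in 1+\pi^m\OO_D:\det\gamma=1\}\qquad(m\ge1).
\]

For a finitely generated field extension $L/L_0$, let $\irr_{L_0}(L)$ be the least degree of $L$ over a purely transcendental extension of $L_0$. When $L/F$ is finite, $\irr_F(L)=[L:F]$, while $\irr_k(L)=\min_x[L:k(x)]$ is the gonality of $L$ over $k$.

\subsection{The Sato-Tate law and its uniformity}
Let $\phi\colon A\to L[\tau]$ be a Drinfeld module of rank $n$ and generic characteristic, with $L$ finitely generated. The centralizer $D_\phi$ of $\phi(A)$ in $\Lb(\!(\tau^{-1})\!)$ is a central division algebra of degree $n$ over $F_\infty$. Let $B_\phi\subseteq D_\phi$ be the centralizer of $\End_\Lb(\phi)$. J.-K.~Yu \cite{Yu} attached to $\phi$ a representation of the Weil group
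\[
\rho_\infty\colon W_L\to D_\phi^\times,
\]
which governs the $\infty$-adic distribution of the Frobenius polynomials of $\phi$. Zywina \cite[Theorems~1.1 and 1.2]{Zy} proved that $\rho_\infty(W_L)\cap B_\phi^\times$ is open and of finite index in $B_\phi^\times$. His proof does not bound the index.

Our first theorem treats modules without extra endomorphisms.

\begin{theorem}\label{T:level}
There is a constant $c=c(A,n)$ with the following property. Let $L/F$ be finite, put $d=[L\kb:F\kb]$, and let $\eta$ be the gonality of $L\kb$ over $\kb$. For every Drinfeld module $\phi\colon A\to L[\tau]$ of rank $n$ and generic characteristic with $\End_\Lb(\phi)=\phi(A)$, the group $\rho_\infty(W_L)$ contains $(D_\phi)^1_m$ for some
\[
m\le c\cdot\min\{\log 2d,\ \eta^c\}.
\]
\end{theorem}

The main theorem allows any endomorphism ring and any finitely generated field.

\begin{theorem}\label{T:index}
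There is a constant $c=c(A,n)$ such that every Drinfeld module $\phi\colon A\to L[\tau]$ of rank $n$ and generic characteristic over a finitely generated field satisfies
\[
[B_\phi^\times:\rho_\infty(W_L)\cap B_\phi^\times]\ \le\ \min\bigl\{(2\irr_F(L))^c,\ \exp(c\,\irr_k(L)^c)\bigr\}.
\]
\end{theorem}

For example, one bound holds for all Drinfeld $A$-modules of rank $n$ and generic characteristic over $k(x)$, whatever the embedding $A\hookrightarrow k(x)$.

\begin{remark}
Fix $\phi$ over a global field $L_0$, with $n\ge2$ and no extra endomorphisms. Let $L/L_0$ be cut out by $\rho_\infty$ modulo $\pi^{\mathbb Z}(1+\pi^j\OO_{D_\phi})$. Over $L$ we need $m\ge j\gg\log d$, and the index is at least $[L:L_0]$. So the order $\log d$ in Theorem~\ref{T:level} is best possible, and the first bound in Theorem~\ref{T:index} is best possible apart from the value of $c$. We do not prove that the exponent can be taken to be $1$, nor that the dependence on the gonality is polynomial.
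\end{remark}

\subsection{Equidistribution law}
When $\End_\Lb(\phi)=\phi(A)$, the Frobenius classes are equidistributed in the image of $W_L$ in the compact group $D_\phi^\times/F_\infty^\times$; see \cite[\S1.4]{Zy}. If $p\nmid n$, the image of $(D_\phi)^1_m$ in this group is open. Theorem~\ref{T:level} therefore leaves only finitely many laws.

\begin{corollary}
Fix $A$ and $n$ with $p\nmid n$. As $\phi$ runs over the modules in Theorem~\ref{T:level} with $\eta$ bounded, only finitely many conjugacy classes of subgroups of $D_\phi^\times/F_\infty^\times$ occur as the image of $W_L$.
\end{corollary}

\subsection{Earlier work}
At the finite places of $F$, openness is due to Pink \cite{P1} and, adelically, to Pink and R\"utsche \cite{PR}. Explicit results for the residual representations, with bounds depending on $\phi$, are in \cite{CL,C1}. C.-H.~Chen \cite{C2} has uniform residual results for modules over $\FF_q(t)$ with good reduction at all finite places. Looper and Yap \cite{LY} bound the torsion of abelian varieties over function fields of characteristic $0$ in terms of dimension and gonality. Mornev and Pink \cite{Mo,MP} extended the construction of $\rho_\infty$ to isocrystals. None of these papers bounds the index of $\rho_\infty$.

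We use Zywina's openness theorem and his computation in rank $1$. The division into Zariski density, trace ring and commutators follows Pink \cite{P1,P2} and Zywina. Each step has to be made quantitative with no dependence on the height of $\phi$. The amplification by Frobenius in \S\ref{S:diag} is in the spirit of Mahler's method, and the local argument in \S\ref{SS:small} is modelled on Sen's work \cite{Sen}.

\subsection{Overview}
In \S\ref{S:setup} we fix notation and treat the determinant. Let $C$ be the curve over which $\phi$ is defined. Frobenius identifies the two pullbacks of the motive of $\phi$ to high order along the diagonal of $C\times C$ (\S\ref{S:motive}). If the image of $\rho_\infty$ were small, linear algebra would approximate this identification by a matrix of small bidegree. In \S\ref{S:diag} we show that this is impossible when $C$ has small gonality. The height of $\phi$ appears on both sides of the resulting inequality and cancels.

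We deduce a quantitative Zariski density statement in \S\ref{S:dense} and bound the trace ring in \S\ref{S:trace}. The two theorems are proved in \S\ref{S:level} and \S\ref{S:index}.

\section{Set-up and the determinant}\label{S:setup}

\subsection{Normalizations}
Until \S\ref{S:index}, $\phi$ is as in Theorem~\ref{T:level}. Choose $t\in A$ that is not a $p$-th power, and put $z=1/t$ and $r=n[F:\FF_p(t)]$. \emph{All implied constants depend only on $p$ and $r$.} In particular they do not depend on the genus $g_F$ of $F$, which will matter in \S\ref{S:index}. From now on $\tau$ denotes the $p$-power Frobenius; this does not change $D_\phi$.

Over an extension $K$ of $L\kb$ of degree less than $p^r$, we may assume that
\[
\phi_t=b_0+b_1\tau+\dots+b_{r-1}\tau^{r-1}+\tau^r,\qquad \theta:=b_0.
\]
Choose $u=\sum_{i\ge0}a_i\tau^{-i}$ with $a_0=1$ and $\phi_tu=u\tau^r$. This means $a_i^{p^r}-a_i=-\sum_{j<r}b_ja_{i+j-r}^{p^j}$. So $a_i\in K^\sep$, and by induction
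\begin{equation}\label{E:ai}
|a_i|\le\max(1,|b_0|,\dots,|b_{r-1}|)
\end{equation}
for every absolute value of $\Kb$.

The centralizer $D^+=\FF_{p^r}(\!(\tau^{-1})\!)$ of $\tau^r$ is a central division algebra over $\FF_p(\!(z)\!)$, where $z=\tau^{-r}$. It contains $D:=u^{-1}D_\phi u$. By \cite[\S2]{Zy}, the restriction of $\rho_\infty$ to $\Gal_K$ becomes $\rho(g)=u^{-1}g(u)$. By Zywina's theorem, $\Gamma:=\rho(\Gal_K)$ is \emph{open} in $\OO_D^\times$.

If all $b_j$ lie in $K^p$, then the coefficients of $u$, and hence of each $\phi_a$, are separable over $K^p$. So $\phi$ is defined over $K^p$, with the same $\Gamma$. We may thus assume that \emph{some $b_j$ is not a $p$-th power}.

Let $C$ be the smooth projective curve over $\kb$ with function field $K$. Write $\hgt$ for the projective Weil height of a tuple over $\Kb$, normalized to be the degree on $C$ for tuples over $K$. The \emph{affine height} is obtained by adjoining an entry $1$. Put
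\[
h=\hgt(1,b_0,\dots,b_{r-1}),\qquad d=[K:\kb(\theta)],\qquad \eta=\text{gonality of }C,\qquad \ell=2+\lceil\log\eta\rceil.
\]
Then $\eta\le d\le h$. The new $d$ and $\eta$ exceed those of Theorem~\ref{T:level} by at most a bounded factor.

\subsection{The determinant}
\begin{lemma}\label{L:det}
We have $[\OO^\times:\det\Gamma]=O(\eta^2)$ and $g_F=O(\ell)$.
\end{lemma}
\begin{proof}
Let $F^{(\infty)}$ be the maximal abelian extension of $F$ unramified outside $\infty$, and let $H_A$ be the Hilbert class field of $A$. By \cite[\S5.3]{Zy}, $\det\circ\rho_\infty$ is the representation of a rank $1$ module over $L$. Such a module is geometrically isomorphic to one over $H_A$, and each of its fields of definition contains $H_A$ \cite[\S15]{Ha}. The computation in \cite[\S3.1]{Zy} shows that its representation modulo $k^\times$ is, up to inversion, the reciprocity isomorphism $W(F^{(\infty)}/H_A)\cong F_\infty^\times/k^\times$. Hence
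\[
[K\cap F^{(\infty)}:F\kb]=h_F\cdot[\OO^\times:k^\times\det\Gamma],
\]
where $h_F$ is the class number of $F$.

Take a place $\mathfrak p$ of $F$ above $t=0$. By class field theory $K\cap F^{(\infty)}=F_1\kb$, where $F_1$ has constant field $\FF_{\mathfrak p}$ and $\mathfrak p$ splits completely in $F_1$. The curve of $F_1$ thus has at least $[F_1\kb:F\kb]$ rational points. It is dominated by $C$, so its geometric gonality is at most $\eta$. For a curve with a rational point over a perfect field, the gonality is at most the square of the geometric gonality \cite[Theorem~2.5]{Po}. Therefore $[F_1\kb:F\kb]\le\eta^2(\#\FF_{\mathfrak p}+1)$.

Finally, put $g=g_F$ and suppose $g\ge1$. Comparing points over $\FF_{q^{2g}}$ with effective divisors of degree $2g$ gives $q^{2g}-2gq^g\le2gh_Fq^{g+1}$. So $g=O(\log 2h_F)$.
\end{proof}

By Riemann-Hurwitz, the different of $F_\infty/\FF_p(\!(z)\!)$ has exponent $O(\ell)$. Theorem~\ref{T:level} is trivial for $n=1$, so we assume $n\ge2$ until \S\ref{S:index}.

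\subsection{The adjoint representation}
Let $\xi\colon\GL_n\to\GL_\nu$ be the conjugation action on $\mathfrak{sl}_n$ modulo the scalars it contains. As a representation of $\PGL_n$, it is absolutely irreducible and injective on points. If $(n,p)\ne(2,2)$, then $\mathfrak{sl}_n$ is perfect and also acts absolutely irreducibly.

Put $\fl=\{X\in\OO_D:\tr X=0\}$, $T=\fl/(\fl\cap\OO)$, $\EE^0=\End_\OO(T)$ and $\EE=\EE^0[1/\pi]$. We also write $\xi\colon D^\times\to(\EE^0)^\times$ for conjugation.

For a $\kb$-algebra $B$, put $A_B=B\otimes_{\FF_p}A$, and let $F_B$ be its localization at the monic polynomials of $B[t]$. The \emph{degree} of an element of $A_B$ is its pole order at $\infty$. Its \emph{coefficients} are taken in an $\FF_p$-basis of $A$. Let $Y$ be the curve of $F$ over $\FF_p$. If $B$ is a field, then $F_B$ is the product of the function fields of the components of $Y_B$.

For a closed subgroup $S$ of a finite-dimensional $F_\infty$-space, put $S_B=B\mathbin{\widehat\otimes}_{\FF_p}S$. We abbreviate $(F_\infty)_B$ to $\hat F_B$. Let $\sigma$ be the $p$-power map on the factor $B$. We use the following form of descent:
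\begin{equation}\label{E:descent}
\text{every closed $\Kb$-subspace stable under $\sigma\otimes1$ has the form $S_\Kb$.}
\end{equation}
In finite dimension this holds because a reduced echelon basis is fixed by $\sigma$. The general case follows by passing to the limit.

\section{The motive near the diagonal}\label{S:motive}
Fix an integer $e\ge\ell$.

\subsection{Frames}
Let $M=K[\tau]$ be the motive of $\phi$ \cite{An}, with $A$ acting on the right. It is projective of rank $n$ over $A_K$. Over $K[t]$ it has the basis $\bff=(1,\tau,\dots,\tau^{r-1})^{\mathsf T}$. We have $\tau\bff=\Psi\bff$, where $\Psi$ is the companion matrix with last row $(t-\theta,-b_1,\dots,-b_{r-1})$. The matrix $(t-\theta)\Psi^{-1}$ is polynomial of degree at most $1$ in $t$.

Right multiplication by $u$ embeds $M$ in the space of series $\sum c_i\tau^{-i}$ with $c_i\in K^\sep$, on which $D^+$ acts on the right. There $\bff u=G^+\bff$, with $G^+\in\GL_r(K^\sep[\![z]\!])$. The non-zero coefficients of $G^+$ are among the $a_i^{p^j}$ with $0\le j<r$, and its constant term is unitriangular. By \eqref{E:ai}, the first $N$ coefficients of $(G^+)^{\pm1}$ have affine height $O(Nh)$.

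Let $\bfm=J\bff$ for a sufficiently general $J\in M_{n\times r}(\kb)$. Then $\bfm$ is a local $A_K$-basis of $M$ at any prescribed finite set of points. Write $\bff=E\bfm$, with $E$ over $F_K$. Let $\delta\in K[t]$ be the determinant, made monic, of the $K[t]$-linear inclusion $A_K\bfm\subseteq M$. We choose $J$ so that $\delta(\theta^{p^i})\ne0$ for $|i|\le e$. We also choose a second frame $\bfm^*$ with $\delta^*$ prime to $\delta$.

By Riemann-Roch and Lemma~\ref{L:det}, $A$ has an $\FF_p[t]$-basis of degree $O(\ell)$. Each member acts on $M$ by a $G^+$-conjugate of a matrix over $\kb(\!(z)\!)$. Cramer's rule then shows that $\delta$ and $\delta E$ are defined over $A_K$, with degree $O(\ell)$ and coefficients of affine height $\ell^{O(1)}h$. The same holds for the second frame.

Define $\Psi_i$ and $\Phi_i$ by $\tau^i\bff=\Psi_i\bff$ and $\tau^i\bfm=\Phi_i\bfm$. With $\Phi=\Phi_1$ we have $\Phi_i=\sigma^{i-1}(\Phi)\cdots\Phi$. Let $x_i$ be the $K$-point $a\mapsto a^{p^i}$ of $\Spec A$. It has the local parameter $t-\theta^{p^i}$, and the $x_i$ run cyclically through the components of $Y_K$. The module $M/\tau M$ has length $1$ and is supported at $x_0$. So, for $0\le i<e$ and $j\le e$, the matrix $\Phi_j$ is regular at $x_i$. It is invertible there if $j\le i$, and its determinant has a simple zero if $j>i$.

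Choose an $\OO_\kb$-basis $\bfn$ of $\kb[\![\tau^{-1}]\!]$. It identifies $D_B$ with $M_n(\hat F_B)$ and $\EE_B$ with $M_\nu(\hat F_B)$. The order $(\OO_D)_\kb\subseteq M_n(\OO_\kb)$ has bounded discriminant, so $\EE^0_B$ and $M_\nu(\OO_B)$ agree up to a bounded power of $z$. Write $\bfm u=G\bfn$. Expressing $G^{\pm1}$ through $(G^+)^{\pm1}$, $J$ and $E$, we see that they have poles of order $O(\ell)$. For $N\ge\ell$, their coefficients up to $z^N$ have affine height $N^{O(1)}h$. Moreover
\[
g(G)=G\rho(g)\quad(g\in\Gal_K),\qquad \Phi G=\sigma(G)b,
\]
where $\tau\bfn=b\bfn$. For $X\in M_\nu(F_\Kb)$, put
\[
X^G=\xi(G)^{-1}X\xi(G)\in\EE_\Kb,\qquad \tau X=\xi(\Phi)^{-1}\sigma(X)\xi(\Phi).
\]
The right action of $D$ commutes with the left action of $\tau$, so $(\tau X)^G=(\sigma\otimes1)(X^G)$.

\subsection{A vector of large height}
Let $\exp\in K[\![\tau]\!]$ be the exponential of $\phi$. For $f\in M$, let $\lambda_i(f)$ be the coefficient of $\tau^i$ in $f\cdot\exp$. The linear form $\lambda_i$ factors through the fibre of $M$ at $x_i$. It vanishes on $\tau^{i+1}M$, and $\lambda_i(\tau^i)=1$. Hence the column $\lambda_i(\bfm)$ spans $\ker\Phi_e(x_i)$ for $i<e$.

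\begin{lemma}\label{L:large}
For $r\le i<e$, we have $p^ih\le e^{O(1)}\bigl(\hgt\lambda_i(\bfm)+h+p^id\bigr)$.
\end{lemma}
\begin{proof}
Let $H_0$ be the bracket. Since $\lambda_i(\bff)=E(x_i)\lambda_i(\bfm)$, this vector has height at most $e^{O(1)}H_0$. The identity $\Psi(\theta^{p^j})\lambda_j(\bff)=\sigma(\lambda_{j-1}(\bff))$ gives
\[
p\hgt\lambda_{j-1}(\bff)\le\hgt\lambda_j(\bff)+h+p^jd.
\]
So $\hgt\lambda_j(\bff)\le e^{O(1)}H_0$ for all $j\le i$.

For $j\le i$, the elements of $M$ of $\tau$-degree at most $j$ have the $K$-basis $t^s\cdot\tau^a$, with $0\le a<r$ and $rs+a\le j$. In this space $\lambda_0,\dots,\lambda_{j-1}$ cut out the line $K\tau^j$. So the coordinate vector of $\tau^j$ has height at most $e^{O(1)}H_0$. One coordinate equals $1$, so this also bounds the affine height. Now solve
\[
t\cdot\tau^{i-r}=\tau^i+\sum_{a<r}b_a^{p^{i-r}}\tau^{i-r+a}
\]
for the $b_a^{p^{i-r}}$ by Cramer's rule. This gives $p^{i-r}h\le e^{O(1)}H_0$.
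\end{proof}

\subsection{Parallel transport}
Choose a separating element $y\in K$. Let $f\mapsto f'$ be the Taylor embedding $K^\sep\to K^\sep[\![\epsilon]\!]$ with $y'=y+\epsilon$. The fields $K$ and $K'$ generate the function field of $C\times C$. The local ring $\OO_\Sigma$ of the diagonal $\Sigma$ has completion $K[\![\epsilon]\!]$.

Put $U=GG'^{-1}$ and $\mu=p^e$. Since $\sigma^jG\equiv\sigma^jG'$ modulo $\epsilon^{p^j}$, and likewise for $G^+$, we have
\begin{equation}\label{E:U}
U\equiv\Phi_j^{-1}\Phi_j'\equiv J\Psi_j^{-1}\Psi_j'E'\pmod{\epsilon^{p^j}}.
\end{equation}
Put $Q_j=\prod_{i<j}(t-\theta^{p^i})$ and $\Delta=Q_eQ_e'\delta\delta'$. The entries of $\xi(U)^{\pm1}$ are bilinear in those of $U$ and $U^{-1}$. So, modulo $\epsilon^\mu$, the matrices $\Delta\,\xi(U)^{\pm1}$ have entries in $K[\epsilon]\otimes A$ of degree $O(e)$.

\begin{lemma}\label{L:residue}
Let $0\le i<e$. Modulo $\epsilon^\mu$, the matrix $U$ has a simple pole at $x_i$. Its residue is $\epsilon^{p^i}(P_i+O(\epsilon))$, where $P_i$ has rank one and image $K\lambda_i(\bfm)$.
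\end{lemma}
\begin{proof}
By \eqref{E:U} with $j=e$, the pole is at most simple and the columns of the residue lie in $\ker\Phi_e(x_i)$. A direct computation gives
\begin{equation}\label{E:P}
\Psi^{-1}\Psi'=1+P/(t-\theta),
\end{equation}
where $P$ has first row $(b_j-b_j')_j$ and all other rows zero. Some $b_j$ is not a $p$-th power, so \eqref{E:P} has a pole modulo $\epsilon^2$. Modulo $\epsilon^2$, the same map has matrix $\Phi^{-1}\Phi'$ in the frame $\bfm$. This frame is a local basis at all points above $t=\theta$, and among these points $\Phi^{-1}$ is singular only at $x_0$. So the residue of $\Phi^{-1}\Phi'$ at $x_0$ has order exactly $1$ in $\epsilon$. Now use $U\equiv\Phi_i^{-1}\sigma^i(\Phi^{-1}\Phi')\Phi_i'$ modulo $\epsilon^{p^{i+1}}$.
\end{proof}

\section{The diagonal argument}\label{S:diag}
Call $X\in M_\nu(F_K)$ \emph{regular modulo scalars} if, at every point of $\Spec A_\Kb$, its matrix for a local basis of $M$ is a regular matrix plus a scalar. This section proves the following.

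\begin{proposition}\label{P:key}
There is a constant $c_1$ with the following property. Let $N\ge e\ge\ell$ satisfy $p^e\ge(N\eta)^{c_1}$. Let $S\subseteq\EE^0$ be a subring containing $\xi(\Gamma)$ and $z^N\EE^0$. Assume that $S$ is an $\OO$-module, or that $h\ge p^ed$. Then there is a non-scalar $X\in M_\nu(F_K)$ such that $X^G\in S_\Kb$ and $Q_e^4X$ is regular modulo scalars.
\end{proposition}

\subsection{Two elementary lemmas}
The field $\kb(C\times C)$ is a function field of $C$ in two ways. On its algebraic closure, let $\hgt$ be the sum of the two resulting heights. A non-zero tuple $f$ over $\kb(C\times C)$ has a leading coefficient $\operatorname{in}(f)$ in $\epsilon$, which is a tuple over $K$.

\begin{lemma}\label{L:diag}
We have $\hgt\operatorname{in}(f)\le\eta\hgt f$.
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the moving part of the linear system defined by $f$. It is nef, and $\hgt\operatorname{in}(f)\le\mathcal D\cdot\Sigma$. Pull back the diagonal of $\PP^1\times\PP^1$ using a map $C\to\PP^1$ of degree $\eta$. The result is an effective divisor $Z\ge\Sigma$, numerically equal to $\eta$ times the sum of the two fibre classes. So $\mathcal D\cdot\Sigma\le\mathcal D\cdot Z=\eta\hgt f$.
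\end{proof}

\begin{lemma}\label{L:cramer}
Let $\Lambda$ be a matrix over $\OO_\Sigma$. If $\Lambda v\equiv0\pmod{\epsilon^\mu}$ has a primitive solution, then it has one proportional to a vector whose entries are zero or signed minors of $\Lambda$.
\end{lemma}
\begin{proof}
If $\Lambda$ has a kernel, use Cramer's rule. Otherwise let $\mu_1\ge\dots\ge\mu_w$ be the exponents of its elementary divisors, so that $\mu_1\ge\mu$. Choose $w-1$ rows whose vector $v$ of signed maximal minors has order $\mu_2+\dots+\mu_w$. Each entry of $\Lambda v$ is zero or a $w\times w$ minor, so has order at least $\mu_1+\dots+\mu_w$. Rescale $v$.
\end{proof}

\subsection{Approximations to $\xi(U)$ have large height}
\begin{lemma}\label{L:rigid}
Let $W\in M_\nu(\OO_\Sigma\otimes A)$ have degree $O(e)$ and be non-zero modulo $\epsilon$. Suppose that $W$ is a scalar multiple of $\xi(U)$ modulo $\epsilon^\mu$. If the coefficients of $W$ have height at most $H$, where $H\ge h$, then $p^eh\le(e\eta)^{O(1)}H$.
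\end{lemma}
\begin{proof}
We may assume that $e$ is large. Work on a component $Y_0$ of $Y_\kb$ on which $W$ is non-zero modulo $\epsilon$.

The group $\PGL_n$ is purely inseparable over its image under $\xi$. So, for a fixed $a$, the functions $(g_{jl}/g_{11})^{p^a}$ on $\PGL_n$ come from rational functions on $\PP(M_\nu)$ that are regular at the identity. Write these over a common denominator, non-zero at the identity, and evaluate the numerators at $W$. We obtain an $n\times n$ matrix $V$ of degree $O(e)$ and height $O(H)$. Modulo $\epsilon$ it is a non-zero scalar $v$. Modulo $\epsilon^\mu$ it is proportional to the entrywise power $U^{(p^a)}$.

Let $i$ be maximal with $x_i\in Y_0$ and $c\,e\,p^i<\mu$, where $c$ is a large constant. Then $p^i\gg p^e/e$. Put $x=t-\theta^{p^i}$ and expand $V=\sum_jV_jx^j$ at $x_i$. Give $\epsilon$ weight $1$, and give $x$ an irrational weight between $p^i$ and $2p^i$. By Lemma~\ref{L:residue}, the term of least weight in $xU$ is $\epsilon^{p^i}P_i$. The least weight in $V$ is $O(ep^i)$, because $v$ has $O(e)$ zeros. Since $c$ is large, proportionality modulo $\epsilon^\mu$ forces the two initial coefficients to be proportional. Thus for some $j=O(e)$,
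\begin{equation}\label{E:in}
\operatorname{in}(V_j)\ \text{ is proportional to }\ P_i^{(p^a)}.
\end{equation}

The initial coefficient of $V$ is not scalar, so $v(x_i)=0$. By Lemma~\ref{L:diag}, $v$ has height $O(\eta H)$. So does its norm to $K[t]$, which has the root $\theta^{p^i}$. Gauss's lemma gives $p^id=O(\eta H)$.

The Taylor coefficients at $x_i$, up to order $O(e)$, of the elements of $A$ of degree $O(e)$ have affine height $e^{O(1)}p^id$. Hence $\hgt V_j\le e^{O(1)}\eta H$. By \eqref{E:in} and Lemma~\ref{L:diag}, $\hgt\lambda_i(\bfm)\le e^{O(1)}\eta^2H$. Lemma~\ref{L:large} finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{P:key}}
Write $\bfm^*=Z\bfm$ and $\Delta^*=Q_eQ'_e\delta^*\delta^{*\prime}$. We seek matrices $W,W^*$ over $\OO_\Sigma\otimes A$, of degree $O(e)$, such that modulo $\epsilon^\mu$
\begin{equation}\label{E:system}
\Delta^{-1}W\in\xi(G)\,S_B\,\xi(G')^{-1},\qquad (\Delta^*)^{-1}W^*=\xi(Z)\,\Delta^{-1}W\,\xi(Z')^{-1}.
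\end{equation}
Here $B=K^\sep[\![\epsilon]\!]$. There are $O(e)$ unknown coefficients. A primitive solution is given by $\Delta\xi(U)$ and its counterpart in the second frame.

We claim that \eqref{E:system} is a linear system over $\OO_\Sigma$ of affine height $N^{O(1)}h$. For a suitable $N'=O(N)$, the module $\xi(G)S_B\xi(G')^{-1}$ is the preimage of a direct summand of
\[
z^{-N'}M_\nu(\OO_B)/z^{N'}M_\nu(\OO_B).
\]
The Pl\"ucker point of this summand has height $N^{O(1)}h$, by our bounds for $G^{\pm1}$. It is rational over $\kb(C\times C)$, because the Galois group multiplies $G$ and $G'$ on the right by elements of $\Gamma$. Dividing by a unit coordinate gives equations over $\OO_\Sigma$.

The expansion of $\Delta^{-1}$ contributes height $N^{O(1)}(h+p^ed)$, which suffices if $h\ge p^ed$. If $S$ is an $\OO$-module, we may instead replace $\Delta^{-1}$ by a power of $z$, since $\Delta$ is monic in $t$. In the second equation of \eqref{E:system}, the factor $Q_eQ_e'$ cancels. This proves the claim.

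By Lemma~\ref{L:cramer}, there is a primitive solution of height $N^{O(1)}h$. The second equation shows that $W\not\equiv0\pmod\epsilon$. Write
\[
\Delta^{-1}W\xi(U)^{-1}\equiv\sum_{j<\mu}X_{(j)}\epsilon^j,\qquad X_{(j)}\in M_\nu(F_K).
\]
By \eqref{E:system}, each $X_{(j)}^G$ lies in $S_\Kb$. If all $X_{(j)}$ were scalar, Lemma~\ref{L:rigid} would give $p^e\le(N\eta)^{O(1)}$. This is false when $c_1$ is large.

Let $X$ be the first non-scalar $X_{(j)}$. The product $\Delta^2\sum X_{(j)}\epsilon^j\equiv W\cdot\Delta\xi(U)^{-1}$ has entries in $K[\epsilon]\otimes A$. So $(Q_e\delta)^4X$ is a scalar plus a matrix over $A_K$. The same holds in the second frame with $\delta^*$. As $\delta$ and $\delta^*$ are coprime, $Q_e^4X$ is regular modulo scalars. \qed

\section{Zariski density}\label{S:dense}

\begin{lemma}\label{L:h}
Let $X\in M_\nu(F_K)$ be non-scalar, and let $\hh$ be the $F_K$-span of $1$ and the $\tau^jX$, $j\ge0$.
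\begin{enumerate}
\item[(i)] We have $\hat F_\Kb\hh=(\hh_0)_\Kb$ for an $F_\infty$-subspace $\hh_0\subseteq\EE$. The algebraic group $\PGL_n$ preserves this space and acts on it with determinant $1$. The module $\hh$ has a basis $1,X_1,\dots,X_s$, where each $X_l$ is a $\kb$-linear combination of the $\tau^jX$ with $j=O(1)$.
\item[(ii)] The module $\hh$ generates the algebra $M_\nu(F_K)$.
\item[(iii)] The $\tau^jX$ are linearly independent over $\Kb$ modulo scalars.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{E:descent}, $\hat F_\Kb\hh^G=(\hh_0)_\Kb$ for some $\hh_0$. As $\hh$ is defined over $K$, the space $\hh_0$ is stable under $\Gamma$. Since $\Gamma$ is Zariski dense, it is stable under the algebraic group, and in particular under conjugation by $\xi(G)$. The determinant is trivial because $\PGL_n$ has no characters. The spans of $1,X,\dots,\tau^jX$ stabilize after $O(1)$ steps, and general combinations give a basis.

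(ii) Over an algebraic closure, $\hh_0$ generates a $\PGL_n$-stable subalgebra of $M_\nu$. Its radical is zero because $\xi$ is irreducible. It is then simple because $\PGL_n$ is connected. If it were proper, $\xi$ would be a tensor product of two non-trivial irreducible representations of $\SL_n$. Their highest weights add up to the highest root, so they would be the standard representation and its dual. This contradicts $\nu<n^2$.

(iii) Otherwise their span modulo scalars is finite-dimensional. By \eqref{E:descent}, it gives a non-zero finite $\Gamma$-stable subgroup of $\EE/F_\infty$. Its elements are fixed by an open subgroup, hence by the algebraic group. A lift to $\EE$ is then moved by an additive character of $\PGL_n$, which must be trivial. So the lift is scalar by Schur's lemma, a contradiction.
\end{proof}

For $X$ as in Proposition~\ref{P:key} and all $j\ge0$, we have
\begin{equation}\label{E:tauX}
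(\tau^jX)^G\in S_\Kb,\qquad Q_{e+j}^4\,\tau^jX\text{ is regular modulo scalars.}
\end{equation}
Indeed, in local bases both $\Phi$ and $(t-\theta)\Phi^{-1}$ are regular. The first condition also shows that $\tau^jX$ has poles of order $O(\ell)$ above $\infty$.

\begin{proposition}\label{P:span}
For each open subgroup $\Gamma'\subseteq\Gamma$, the $\OO$-span of $\xi(\Gamma')$ contains $\pi^m\EE^0$ for some $m=O(\ell+\log[\Gamma:\Gamma'])$.
\end{proposition}
\begin{proof}
Passing to the separable extension of $K$ given by $\Gamma'$ multiplies $\eta$ by at most $[\Gamma:\Gamma']$. So we may take $\Gamma'=\Gamma$. Apply Proposition~\ref{P:key} to $S=\OO[\xi(\Gamma)]+z^N\EE^0$.

For $j=O(1)$, subtract from $\tau^jX$ its $(1,1)$ entry. By \eqref{E:tauX}, the resulting matrices have $O(e)$ poles on $Y_\Kb$, and their $G$-conjugates lie in $z^{-O(e)}S_\Kb$. By Lemma~\ref{L:h}(ii), on each component some $\nu^2$ words of bounded length in these matrices form a basis. The determinant of this basis is a non-zero function with $O(e)$ poles. So it vanishes to order $O(e)$ above $\infty$.

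It follows that $S\supseteq z^{c_2e}\EE^0$, for an integer $c_2$ independent of $N$. Take $N=c_2e+1$, and let $e$ be a large multiple of $\ell$, so that $p^e\ge(N\eta)^{c_1}$. Nakayama's lemma completes the proof.
\end{proof}

\section{The trace ring}\label{S:trace}
Proposition~\ref{P:span} does not prevent $\Gamma$ from being close to a group defined over a subfield of $F_\infty$. To exclude this, let $R_j\subseteq\OO$ be the closed additive span of the products of $j$ traces $\tr\xi(\gamma)$, with $\gamma\in\Gamma$. Let $R$ be the closed ring generated by $R_2$.

\begin{proposition}\label{P:trace}
We have $R\supseteq\pi^m\OO$ for some $m\le\min\{O(\log2d),(2\eta)^{O(1)}\}$.
\end{proposition}

There are three cases, each ending with the following criterion.

\begin{lemma}\label{L:window}
Let $a\ge0$ and $b\ge6$. Suppose that, for some $j$, the image of $R_j\cap\pi^a\OO$ in $\pi^a\OO/\pi^{a+b}\OO$ has index at most $(\#\FF_\infty)^{b/3}$. Then $R\supseteq\pi^m\OO$ with $m=O((a+b)^2/b)$.
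\end{lemma}
\begin{proof}
Put $V=\pi^{-a}R_j\cap\OO$. An additive character $\chi$ of $\OO/\pi^b$ of conductor $\pi^i$ gives a perfect pairing $\chi(xy)$ on $\OO/\pi^i$. If $i>2b/3$, then $V$ is too large to be isotropic. So sums of products of two elements of $V$ cover $\pi^{\lfloor2b/3\rfloor}\OO/\pi^b\OO$. Thus $R$ has elements with every leading coefficient in each order from $2a+\lfloor2b/3\rfloor$ to $2a+b-1$. Sums of these orders cover all integers beyond $O((a+b)^2/b)$, and $R$ is closed.
\end{proof}

\subsection{The case $n=p=2$}
Here $\tr\xi(\gamma)=(\tr\gamma)^2/\det\gamma$. By Proposition~\ref{P:span}, some $\tr\xi(\gamma_0)$ has order $a=O(\ell)$. For $\gamma\in\Gamma\cap(1+\pi^{a+1}\OO_D)$, consider the unit $\tr\xi(\gamma_0\gamma)/\tr\xi(\gamma_0)$. Modulo squares it equals $\det\gamma$. By Lemma~\ref{L:det}, these classes fill a subgroup of index $2^{O(\ell)}$ in $\OO^\times/(\OO^\times)^2$.

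Let $4\mid b$. Let $x$ run over such units with distinct square classes modulo $\pi^b$, and $y$ over such units with distinct square classes modulo $\pi^{b/2}$. The products $xy^2$ are distinct modulo $\pi^b$. There are at least $(\#\FF_\infty)^{3b/4}2^{-O(\ell)}$ of them. So Lemma~\ref{L:window} applies to $R_3\cap\pi^{3a}\OO$ when $b$ is a large multiple of $\ell$. It gives $m=O(\ell)$.

\medskip
For the rest of \S\ref{S:trace}, assume $(n,p)\ne(2,2)$. Take $N=c_3e$, with a constant $c_3$ to be fixed at the end of \S\ref{SS:large}. Then take $e$ to be a large multiple of $\ell$, so that $p^e\ge(N\eta)^{c_1}$.

\subsection{The case $h\ge p^ed$}\label{SS:large}
We need a weak form of Castelnuovo's bound that allows reducible curves. We derive it from the linear Kneser theorem \cite{HLX,BSZ}; compare \cite{CZ}. That theorem concerns non-zero finite-dimensional subspaces $V_1,V_2$ of a field extension. It states that $\dim V_1V_2\ge\dim V_1+\dim V_2-\dim H$, where $H$ is the field stabilizing $V_1V_2$.

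\begin{lemma}\label{L:cast}
Let $Y'$ be a smooth projective curve over $\Kb$ with $O(1)$ components, and let $\cL$ be a line bundle of degree $O(e)$. Let $V\subseteq H^0(\cL)$ be base point free and map $Y'$ birationally onto its image. Suppose that the restriction of $V$ to each component has dimension $\gg e$ and at least $2$. Then $V^j$ has codimension $O(e)$ in $H^0(\cL^j)$, uniformly in $j\ge1$.
\end{lemma}
\begin{proof}
Extend scalars, and let $Z$ be the zero scheme of the generic member of $V$. Its part $Z_i$ on the $i$-th component is the spectrum of a field, because the incidence variety is a vector bundle over that component. Divide by a member of $V$ that is non-zero on every component. The image $\bar V$ of $V$ in $\OO(Z)$ then contains $1$ and generates this algebra. Its projection to $\OO(Z_i)$ has dimension $\gg e$.

Suppose a subspace $V_1\ni1$ generates $\OO(Z_i)$, and $V_1^2\ne\OO(Z_i)$. Let $H$ be the stabilizer of $V_1^2$. Then $\dim HV_1\ge2\dim H$, and Kneser's theorem applied to $HV_1$ gives $\dim V_1^2\ge\frac32\dim V_1$. So for some $j_1=O(1)$, the space $\bar V^{j_1}$ surjects onto each $\OO(Z_i)$.

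For $i\ne l$, some element of $\bar V^{j_1+1}$ vanishes on $Z_l$ but not on $Z_i$. Otherwise $\bar V^{j_1}$ and $\bar V^{j_1+1}$ would have the same image in $\OO(Z_i)\times\OO(Z_l)$, and this image would be a proper subalgebra. Multiplying such elements gives $\bar V^{j_2}=\OO(Z)$ with $j_2=O(1)$.

Hence $\dim V^j\ge\dim V^{j-1}+\deg\cL$ for $j\ge j_2$. Since $h^0(\cL^j)\le j\deg\cL+O(1)$, the lemma follows.
\end{proof}

Apply Proposition~\ref{P:key} to $S=\FF_p[\xi(\Gamma)]+z^N\EE^0$, and use the notation of Lemma~\ref{L:h}. The constants in Steps 1--3 do not depend on $c_3$.

\medskip\noindent\textbf{Step 1:} \emph{A linear system of traces.}
By Proposition~\ref{P:span}, we can choose $\gamma_0,\dots,\gamma_s\in\Gamma$ so that the volume form
\[
\omega(Z_0,\dots,Z_s)=\det\bigl(\tr(Z_j\xi(\gamma_l))\bigr)_{j,l}
\]
has order $O(\ell)$ on a basis of $\hh_0\cap\EE^0$. By Lemma~\ref{L:h}(i), $\omega$ is unchanged when each $Z_j$ is replaced by $Z_j^G$. Let $V_i$ be the $\Kb$-span of the values $\omega(1,\tau^{j_1}X,\dots,\tau^{j_s}X)$ with all $j_l\le i$. Then
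\begin{equation}\label{E:V}
V_i\subseteq(R_{s+1}+z^N\OO)_\Kb,\qquad\sigma V_i\subseteq V_{i+1}.
\end{equation}

On each component of $Y_\Kb$, choose a non-zero Pl\"ucker coordinate of $\hh$. This gives an $F_K$-valued volume form $\omega_1$ proportional to $\omega$. It is also $\PGL_n$-invariant, so it can be evaluated in any local basis of $M$. By \eqref{E:tauX}, its values on the above tuples have denominator $Q_{e+i}^{4s}$ on $\Spec A_\Kb$. Their poles above $\infty$ have order $O(\ell)$.

So $V_i$ is a linear system of degree $O(e+i)$ on $Y_\Kb$. Also $\omega_1(1,X_1,\dots,X_s)$ has $O(e)$ zeros. Hence $v_0=\omega(1,X_1,\dots,X_s)$ has order $O(e)$ at every point above $\infty$.

For $i\ge e$ and $j\le i$, the coordinates of $\tau^jX$ along $X_1,\dots,X_s$ lie in $V_i/v_0$. On a given component, some $\tau^jX$ with $j=O(1)$ is non-scalar. Apply Lemma~\ref{L:h}(iii) to its product with the idempotent of that component. It follows that $V_i$ has dimension $\gg i$ on each component.

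For $i\ge e$, let $\cF_i\subseteq F_\Kb$ be the ring of rational functions on the image of $Y_\Kb$ under $V_i$. Let $I_i\subseteq\OO_\Kb$ be the ideal generated by $V_i$. Both chains increase. Each has $O(e)$ strict inclusions, by the bounds for the degree of $V_e$ and the order of $v_0$. So we can fix $i$ with $e\le i=O(e)$ such that $\cF_{i+1}=\cF_i$ and $I_{i+1}=I_i$. Put $V=V_i$ and $\cF=\cF_i$. By \eqref{E:V}, $\cF$ and $I_i$ are stable under $\sigma$. In particular $I_i=\pi^a\OO_\Kb$ with $a=O(e)$.

\medskip\noindent\textbf{Step 2:} \emph{$\cF$ is dense in $\hat F_\Kb$.}
Let $\hat\cF$ be the closure of $\cF$. Modulo scalars, the matrix of $\tau$ on $X_1,\dots,X_s$ has entries in $\cF$. So $\sum_l\hat\cF X_l^G\subseteq(\hh_0/F_\infty)_\Kb$ is stable under $\sigma\otimes1$. By \eqref{E:descent}, it is stable under $\Gal_K$. Therefore $\Gamma$ acts on the basis $X_l^G$ by matrices over $\hat\cF$.

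Some $Z\in D$ acts non-trivially on $\hh_0/F_\infty$ through the Lie algebra. Otherwise $[\mathfrak{sl}_n,\mathfrak{sl}_n]=\mathfrak{sl}_n$ would commute with $\hh_0$, and $\hh_0$ would be scalar. For all small $y\in F_\infty$ we have $1+yZ\in\Gamma$. A general $\kb$-linear combination of its matrix entries is $\beta_0+\beta_1y+O(y^2)$, with $\beta_1\in\hat F_\Kb^\times$. All these values lie in $\hat\cF$, so $\hat\cF$ is open by successive approximation. Since $\cF$ is a product of fields, $\hat\cF=\hat F_\Kb$.

\medskip\noindent\textbf{Step 3:} \emph{Conclusion.}
Let $Y'$ be the smooth projective curve of $\cF$, and let $\cL$ be the line bundle generated by $V/v_0$. By Step 2, the map $Y_\Kb\to Y'$ is injective on the points above $\infty$ and is an isomorphism on their completions. Each component of $Y'$ has genus $O(e)$, and $\cL$ has degree $\gg e$ on it.

By Riemann-Roch, for large $j$ the space $v_0^jH^0(\cL^j)$ surjects onto $\pi^{ja}\OO_\Kb/\pi^{ja+b}\OO_\Kb$ for some $b\asymp je$. By Lemma~\ref{L:cast}, the image of $V^j$ has codimension $O(e)$. Fix $j$ to be a large constant, and then fix $c_3$ so that $N\ge ja+b$. By \eqref{E:V}, Lemma~\ref{L:window} applies to $R_{j(s+1)}\cap\pi^{ja}\OO$. It gives $m=O(e)=O(\ell)$.

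\subsection{The case $h<p^ed$}\label{SS:small}
We now use ramification at a pole of $\theta$. For $f\in\kb(\!(\varpi)\!)$, the symbol $f'$ now means $f(\varpi(1+\epsilon))$. Write $|\cdot|_\varrho$ for the Gauss norm with $|\epsilon|=\varrho<1$. If $f$ has order $a\ne0$, then $f'/f\equiv(1+\epsilon)^a$ modulo $\varpi$. Hence
\begin{equation}\label{E:move}
|f'/f-1|_\varrho\ge\varrho^{|a|}.
\end{equation}

\begin{lemma}\label{L:sen}
Let $\sum_{j<r}\beta_j\tau^j+\tau^r$ define an $\FF_p[t]$-module over $\kb(\!(\varpi)\!)$, with $\beta_0=\theta$ and $|\theta|>1$. Suppose that the image of its representation is conjugate in $(D^+)^\times$ to a subgroup of $\Gamma$. Let $\lambda,w\ge1$ be integers such that
\[
\max_j|\beta_j|\le|\theta|^\lambda,\qquad\max_j|\beta_j'-\beta_j|_\varrho\ge|\theta|^{-\lambda}\varrho^w\quad(0<\varrho<1).
\]
Then $R\supseteq\pi^{O(\ell')}\OO$, where $\ell'=\ell+\lambda+\log w$.
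\end{lemma}
\begin{proof}
Let $m\asymp\ell'$ be divisible by $4$, with $m/\ell'$ large, and put $m_1=5m/4$. The matrices $\Psi$, $G^+$ and $P$ now refer to the given module. Choose $\varrho$ with $|P|_\varrho=|\theta|^{-m-c\lambda}$, where $c$ is a large integer. Then $\varrho^w\le|\theta|^{-m}$.

Let $\CC$ be a completed algebraic closure of $\kb(\!(\varpi)\!)$, and let $\Omega$ be the completion of $\CC(\epsilon)$ for $|\cdot|_\varrho$. Embed $\FF_p(\!(z)\!)$ in $\CC$ by $z\mapsto1/\theta$. Put $\wp(y)=y^p-y$. Elements of $\Omega$ of norm less than $1$ lie in $\wp(\Omega)$.

\medskip\noindent\textbf{Step 1:} \emph{Linearizing the monodromy.}
Write $\det G^+=\sum w_iz^i$. Then $w_0=1$ and $w_i^p-w_i=-\theta w_{i-1}$, so $|w_i|\le|\theta|^{i/2}$. Together with \eqref{E:ai}, this shows that $(G^+)^{\pm1}$ converge on $|z|\le|\theta|^{-2/3}$ and are bounded there by $|\theta|^{O(\lambda)}$.

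By \eqref{E:P}, the element $Z=(G^+)^{-1}G^{+\prime}$ of $\Omega^\sep\mathbin{\widehat\otimes}D^+$ solves
\[
(\sigma\otimes1)Z=(1+\Theta)Z,\qquad\Theta=\frac{z\,(G^+)^{-1}PG^+}{1-\theta z}.
\]
Take coordinates in an $\FF_p[\![z]\!]$-basis of $\OO_{D^+}$ consisting of monomials in $\tau^{-1}$. Let $\kappa\in D^+\otimes_{\FF_p(\!(z)\!)}\Omega=M_r(\Omega)$ be the value of the numerator of $\Theta$ at $z=1/\theta$. It has rank one, and $|\theta|^{-m-O(\lambda)}\le|\kappa|\le|\theta|^{-m}$. Its coordinates are power series in $\epsilon$ without constant term, whose coefficients are bounded by $|\theta|^{O(\lambda)}$. The numerator is bounded by $|\theta|^{-m}$ on the disc. So the coefficient $\Theta_i$ of $z^i$ satisfies
\begin{equation}\label{E:Theta}
|\Theta_i-\theta^i\kappa|\le|\theta|^{2i/3-m}.
\end{equation}

For the submultiplicative norm $\|\sum Z_iz^i\|=\sup|Z_i||\theta|^{-i}$, we have $\|\Theta\|\le|\theta|^{-m}$. Solve the equation $\tau^{-1}$-adically, always taking the small Artin-Schreier root. This gives a solution with $\|Z-1\|\le|\theta|^{-m}$. It differs from the first solution by a right factor in $(D^+)^\times$. After conjugating $Z$, $\Theta$ and $\kappa$ by an element of $(D^+)^\times$, we have $g(Z)=Z\gamma_g$ with $\gamma_g\in\Gamma$, for all $g\in\Gal_\Omega$.

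The norm bound forces $\gamma_g\in\Gamma_m:=\Gamma\cap(1+z^m\OO_D)$. Up to errors of norm at most $|\theta|^{-2m}$,
\[
(\sigma\otimes1)Z-Z=\Theta,\qquad g(Z)-Z=\gamma_g-1.
\]
Let $\alpha\colon\OO_{D^+}\to z^{-m_1}\FF_p[\![z]\!]$ be $\FF_p[\![z]\!]$-linear. Apply $\alpha$ to both equations and take constant terms in $z$. The errors become less than $1$. By \eqref{E:Theta}, so is the difference between $\alpha(\kappa)$ and the constant term of $\alpha(\Theta)$. We conclude:
\begin{equation}\label{E:AS}
\text{if $\alpha(\gamma-1)$ has constant term $0$ for all $\gamma\in\Gamma_m$, then $\alpha(\kappa)\in\wp(\Omega)$.}
\end{equation}

\noindent\textbf{Step 2:} \emph{Counting trivial classes.}
Let $y=\sum_{j\ge1}y_j\epsilon^j$ with $|y_j|\le|\theta|^{m/2}$. We claim that the set of $a\in\CC$ with $|a|\le|\theta|^{m_1}$ and $ay\in\wp(\Omega)$ meets at most $2w$ cosets of $\{a:|ay|<1\}$.

The terms of $ay$ with $j>2w$ have norm less than $1$, so we may discard them. Modulo $\wp(\Omega)$, the rest equals
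\[
\sum_{p\nmid j}\epsilon^j\sum_l(ay_{jp^l})^{1/p^l}.
\]
A polynomial with exponents prime to $p$ lies in $\wp(\Omega)$ only if its norm is less than $1$, as its leading form shows. Choose $j$ so that some $y_{jp^l}\epsilon^{jp^l}$ is a largest term of $y$. The inner sum is an additive polynomial of degree at most $2w$ in a $p$-power root of $a$. Suppose its value is smaller than $\varrho^{-j}$. By the Newton polygon, $a$ then differs from a zero of this polynomial by an element $a_0$ at which every monomial is smaller than $\varrho^{-j}$. So $|a_0y|<1$, which proves the claim.

\medskip\noindent\textbf{Step 3:} \emph{Locating $\kappa$.}
Let $\alpha$ be an integral linear form vanishing on $D$. Apply \eqref{E:AS} and Step 2 to the forms $a\alpha$, with $a\in\FF_p[t]$ of degree at most $m_1$. This gives $|\alpha(\kappa)|\le|\theta|^{-m_1+O(\ell')}$. Fix a linear projection $\OO_{D^+}\to\OO_D$. It moves $\kappa$ by at most $|\theta|^{-m_1+O(\ell')}$.

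The algebra $D\otimes_{\FF_p(\!(z)\!)}\Omega$ is a product of copies of $M_n(\Omega)$, indexed by the embeddings $F_\infty\to\CC$. By our bound on the different, its central idempotents have norm $|\theta|^{O(\ell)}$. Let $\kappa_1$ be the largest component of the projection of $\kappa$, and embed $F_\infty$ in $\CC$ accordingly.

Since $\kappa$ has rank one, $\kappa X\kappa=\tr(\kappa X)\kappa$ for all $X$. Take $X$ of norm $1$ in the factor of $\kappa_1$. Choosing $|\tr(\kappa_1X)|=|\kappa_1|$ shows that the other components have norm at most $|\theta|^{-m_1+O(\ell')}$. Choosing $\tr(\kappa_1X)=0$ gives $|\kappa_1X\kappa_1|<|\kappa_1|^2$. So $\kappa_1$ is at distance $|\kappa_1|$ from the scalars.

As $(n,p)\ne(2,2)$, the map $\ad\colon\mathfrak{pgl}_n\to M_\nu$ is injective. By Proposition~\ref{P:span}, there is therefore $\gamma_0\in\Gamma$ such that the $F_\infty$-linear form $\alpha_0(X)=\tr(\xi(\gamma_0)\ad X)$ on $D$ satisfies $|\alpha_0(\kappa_1)|\ge|\theta|^{-m-O(\ell')}$.

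\medskip\noindent\textbf{Step 4:} \emph{Conclusion.}
Put $m_2=m_1-\lceil c'\ell'\rceil$, with $c'$ a large constant. Every character of $z^m\OO/z^{m_2}\OO$ sends $x$ to the constant term of $\operatorname{Tr}_{F_\infty/\FF_p(\!(z)\!)}(ax)$, for some $a\in F_\infty$ with $|a|\le|\theta|^{m_2+O(\ell)}$. Those $a$ with $|a|<|\theta|^m$ give the trivial character.

If the character kills all $\alpha_0(\gamma-1)$ with $\gamma\in\Gamma_m$, then \eqref{E:AS} and Step 3 give $a\,\alpha_0(\kappa_1)\in\wp(\Omega)$. By Step 2 there are only $p^{O(\ell')}$ such characters. Finally,
\[
\alpha_0(\gamma-1)\equiv\tr\xi(\gamma_0\gamma)-\tr\xi(\gamma_0)\pmod{z^{2m}}.
\]
So the image of $R_1\cap z^m\OO$ in $z^m\OO/z^{m_2}\OO$ has index $p^{O(\ell')}$. As $m/\ell'$ is large, Lemma~\ref{L:window} applies.
\end{proof}

We finish the proof of Proposition~\ref{P:trace} by applying Lemma~\ref{L:sen} in two ways.

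\medskip\noindent\emph{The bound in terms of $\eta$.}
Take $x\in K$ of degree $\eta$, and put $K_1=\kb(x,b_0,\dots,b_{r-1})$. Define $h_1$ and $d_1$ as $h$ and $d$, but relative to $K_1$. Then $h_1/d_1=h/d<p^e$. The field $K_1$ is generated by $x$ and a general linear combination of the $b_j$. So its genus is at most $\eta h_1$, by Riemann's inequality.

Some differential $\mathrm db_j$ is non-zero, and it has $O(\eta h_1)$ zeros. Average over the poles of $\theta$, weighted by multiplicity. We find a pole, with uniformizer $\varpi_1$, at which
\[
\max_l|b_l|\le|\theta|^\lambda,\qquad|\varpi_1\,\mathrm db_j/\mathrm d\varpi_1|\ge|\theta|^{-\lambda},\qquad\lambda=O(\eta p^e).
\]
A place of $K$ above it has ramification index at most $\eta$. By \eqref{E:move}, $|\varpi_1'/\varpi_1-1|_\varrho\ge\varrho^\eta$. The Gauss norm of a power series is at least that of its linear term. So Lemma~\ref{L:sen} applies with $w=\eta$, and gives $m\le(2\eta)^{O(1)}$.

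\medskip\noindent\emph{The bound in terms of $d$.}
By averaging, $\theta$ has a pole at which $\beta:=\max|b_j|\le|\theta|^{p^e}$. We reduce $\beta$ by an isogeny. View $\phi$ as an $\FF_p[t]$-module. Choose an orthogonal basis of its period lattice at this place, with $|\omega_1|\le\dots\le|\omega_r|=|\theta|^s|\omega_1|$. The roots of $\phi_t$ are the $\exp(\omega)$ with $\omega\in\theta^{-1}\sum\FF_p\omega_j$. They satisfy
\[
|\exp\omega|=|\omega|\prod|\omega/\tilde\omega|,
\]
where $\tilde\omega$ runs over the non-zero periods smaller than $\omega$.

So the ratio of the largest to the smallest non-zero root is at least $|\theta|^{p^{s-2}-1}$. If $s<1$, it is at most $|\theta|$. The non-zero roots have absolute value in $[\beta^{-1},\beta]$, whence $s=O(e)$.

Divide each $\omega_j$ by a suitable $\theta^{s_j}$, with $0\le s_j\le s$, to get a lattice with $s<1$. It belongs to a quotient $\phi^*$ of $\phi$ by a submodule of $\phi[t^{\lfloor s\rfloor}]$. The monic isogeny $f\colon\phi\to\phi^*$ is defined over an extension of degree $p^{O(e)}$. The non-zero roots of the monic polynomial $\phi_t^*$ have product $\pm\theta$ and ratios at most $|\theta|$. So its coefficients are bounded by $|\theta|^{O(1)}$.

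The series $u^*=fu\tau^{-\deg f}$ satisfies $\phi_t^*u^*=u^*\tau^r$. Hence the image for $\phi^*$ is conjugate to a subgroup of $\Gamma$. By \eqref{E:move} applied to $\theta$, Lemma~\ref{L:sen} holds with $\lambda=O(1)$ and $w=p^{O(e)}d$. It gives $m=O(\log2d)$. \qed

\section{Proof of Theorem~\ref{T:level}}\label{S:level}
Let $\ell_1\ge\ell$ be an integer with $R\supseteq\pi^{\ell_1}\OO$. By Proposition~\ref{P:trace}, it suffices to show that $\Gamma\supseteq D_m^1$ for some $m=O(\ell_1)$.

\begin{lemma}\label{L:ring}
The closed additive span of $\xi(\Gamma)$ contains $\pi^{O(\ell_1)}\EE^0$.
\end{lemma}
\begin{proof}
We use an identity going back to Razmyslov \cite{Ra}. Consider the Capelli polynomial
\[
\mathsf c(x;y)=\sum_{s\in\mathfrak S_{\nu^2}}\operatorname{sgn}(s)\,y_0x_{s(1)}y_1\cdots x_{s(\nu^2)}y_{\nu^2}.
\]
It is alternating in $\dim\EE$ variables, and the map $x\mapsto axb$ on $\EE$ has trace $\tr a\tr b$. So
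\[
\sum_i\mathsf c(x_1,\dots,ax_ib,\dots,x_{\nu^2};y)=\tr a\,\tr b\cdot\mathsf c(x;y).
\]
The closed additive span $I$ of the values of $\mathsf c$ on $\xi(\Gamma)$ is therefore an $R$-module. The values of $\mathsf c$ on matrix units span $\EE^0$. So Proposition~\ref{P:span} gives $\OO I\supseteq\pi^{O(\ell)}\EE^0$. Now use $I\supseteq\pi^{\ell_1}\OO I$.
\end{proof}

\begin{lemma}\label{L:moved}
There is $j=O(\ell)$ with the following property. For every $X\in\OO_D$ outside $\OO+\pi\OO_D$, some $\gamma\in\Gamma$ has $\gamma X\gamma^{-1}-X\notin\OO+\pi^j\OO_D$.
\end{lemma}
\begin{proof}
Replacing $X$ by $1+X$ if necessary, we may assume it is a unit. Suppose that $\gamma X\gamma^{-1}\equiv X+\chi(\gamma)$ modulo $\pi^j$ for all $\gamma$. Then $\chi\colon\Gamma\to\OO/\pi^j$ is a homomorphism. Comparing characteristic polynomials shows that $\chi$ takes at most $n$ values modulo $\pi^{\lfloor j/n\rfloor}$.

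So a subgroup of index at most $n$ commutes with $X$ to that precision. By Proposition~\ref{P:span}, $\xi(X)$ is scalar modulo $\pi^{\lfloor j/n\rfloor-O(\ell)}$. The units outside $\OO+\pi\OO_D$ form a compact set on which $\xi$ is never scalar. Only finitely many algebras $D$ occur for given $p$ and $r$. Hence $j=O(\ell)$.
\end{proof}

Define the \emph{depth} of $\gamma\in\Gamma$ as the supremum of the $m$ with $\gamma\in\OO+\pi^m\OO_D$. Suppose that $\gamma_1=s(1+\pi^mX)$, with $s\in\OO^\times$, has depth $m$. Its commutator with $\gamma\in\Gamma$ lies in $D_m^1$. This commutator is congruent to $1+\pi^m(\gamma X\gamma^{-1}-X)$ modulo $\pi^{2m}$.

The image of $\Gamma\cap D^1_m$ in $\pi^mT/\pi^{2m}T$, under $\gamma\mapsto\gamma-1$, is a $\Gamma$-stable additive group. So Lemmas~\ref{L:ring} and~\ref{L:moved} give $j_1=O(\ell_1)$ such that, if $m>j_1$,
\begin{equation}\label{E:layer}
\text{the image of $\Gamma\cap D_m^1$ contains $\pi^{m+j_1}T/\pi^{2m}T$.}
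\end{equation}
In particular, every depth from $m+j_1$ to $2m-1$ occurs.

Apply Proposition~\ref{P:span} to $\Gamma\cap(1+\pi^{3j_1}\OO_D)$. It yields an element whose depth is at least $3j_1$ and is $O(\ell_1)$. By induction, all depths beyond $O(\ell_1)$ occur. So \eqref{E:layer} holds for all $m$ beyond $O(\ell_1)$.

When $p\mid n$, we must also produce the scalars in $\fl$. They lie in $[\mathfrak{sl}_n,\mathfrak{sl}_n]$. The commutator of $1+X_1$ and $1+X_2$ in $D^1_{m'}$ is $1+[X_1,X_2]$ modulo $\pi^{3m'}$. By \eqref{E:layer}, $\Gamma$ thus contains norm one elements congruent to $1+s$ modulo $\pi^{3m'}$, for all $s\in\pi^{2m'+2j_1+O(1)}\OO$. Take $m'=\lceil5m/12\rceil$, with $m/\ell_1$ large. We obtain every $s\in\pi^m\OO$ modulo $\pi^{\lfloor5m/4\rfloor}$.

In all cases, it follows that $\Gamma\cap D^1_{m+j_1}$ surjects onto $D^1_{m+j_1}/D^1_{m+j_1+1}$ for all $m$ beyond $O(\ell_1)$. Since $\Gamma$ is closed, Theorem~\ref{T:level} follows, with $c$ depending only on $p$ and $r$. \qed

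\section{Proof of Theorem~\ref{T:index}}\label{S:index}
We prove the theorem with a constant depending only on $p$ and an upper bound for $r$.

\medskip\noindent\textbf{Case 1:} \emph{$L$ is global and $\End_\Lb(\phi)=\phi(A)$.}
Let $\FF_L$ be the constant field of $L$. The valuation of $\rho_\infty(g)$ is given by the degree of $g$ \cite[Lemma~2.2]{Zy}. So, with $m$ as in Theorem~\ref{T:level} and using Lemma~\ref{L:det},
\[
[D_\phi^\times:\rho_\infty(W_L)]\le[\FF_L:\FF_\infty]\,[\OO_D^\times:\Gamma]\le[\FF_L:k]\,p^{O(m)}\eta^2.
\]
Both bounds follow.

\medskip\noindent\textbf{Case 2:} \emph{$L$ is finitely generated and $\End_\Lb(\phi)=\phi(A)$.}
Write $L$ as a finite extension of $L_0(y_1,\dots,y_s)$. Here we take $L_0=F$ with degree $\irr_F(L)$, or $L_0=k(y_0)$ with degree $\irr_k(L)$. Spread $\phi$ out over the normalization in $L$ of an open subset of $\mathbb A^s_{L_0}$. The equations for $u$ are \'etale there. So the representation of a specialization is the restriction of $\rho_\infty$ to a decomposition group.

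The characteristic polynomial of $\theta$ over $L_0(y_1,\dots,y_s)$ has a coefficient outside $k$. Shrink the open subset so that this coefficient takes no value in $k$.

The image of $\rho_\infty$ is open. So it contains elements $\gamma_1,\dots,\gamma_{n^2}$ whose $n!$-th powers form a basis of $D_\phi$. For large $N$, this property depends only on their classes in the finite group $D_\phi^\times/F_\infty^\times(1+\pi^N\OO_{D_\phi})$. By Hilbert irreducibility over $L_0$, some $L_0$-point has a single point above it, at which the specialization $\psi$ has the same image in this finite group.

The choice of open subset ensures that $\psi$ has generic characteristic. Its endomorphisms are determined by their constant terms, so they are defined over an extension of degree at most $n$. They therefore commute with the $n!$-th powers in the image, and so are central. Thus Case 1 applies to $\psi$. The degree of its field over $L_0$ is at most $[L:L_0(y_1,\dots,y_s)]$, and its image lies in that of $\phi$.

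\medskip\noindent\textbf{Case 3:} \emph{The general case.}
Let $F'$ be the fraction field of $\End_\Lb(\phi)$, embedded in $\Lb$ by constant terms. Let $A'$ be the integral closure of $A$ in $F'$. All endomorphisms are defined over $L'=LF'$, and $[L':L]\le n$. Over $L'$, the module $\phi$ is isogenous to the restriction of a Drinfeld $A'$-module $\psi$ \cite[Proposition~4.7.19]{Go}. This module has rank $n'=n/[F':F]$ and endomorphism ring $A'$. As in \cite[\S6]{Zy}, the isogeny identifies $D_\psi$ with $B_\phi$, compatibly with the representations of $W_{L'}$.

We have $\irr_{F'}(L')\le\irr_F(L)$ and $\irr_k(L')\le n\irr_k(L)$. Moreover $n'[F':\FF_p(t)]=r$. If $t$ is a $p$-th power in $A'$, replace it by a suitable $p$-power root, which decreases $r$. Our constants depend only on $p$ and $r$, so they are uniform in $F'$. Cases 1 and 2, applied to $\psi$, complete the proof. \qed

\end{document}
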